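\documentclass[12pt]{article}
\usepackage{amssymb}
\usepackage{amsmath}
\usepackage{theorem}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}

\newenvironment{proof}[1]{\begin{trivlist} \item[] {\em Proof of #1:}}{\hfill $\Box$ \end{trivlist}}

\newcommand{\R}{\mathbb{R}}
\newcommand{\mS}{\mathbb{S}}
\newcommand{\pa}{\partial}
\newcommand{\la}{\lambda}
\newcommand{\Ga}{\Gamma}

\title{The Friedland-Hayman inequality and a two-point maximum principle}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\vspace{-0.3in}

{\bf Abstract:} \
Take two disjoint subcones of a convex cone, and on each a positive, homogeneous, harmonic function with Neumann conditions on the boundary of the convex cone and Dirichlet conditions on the rest of the boundary. Beck, Jerison, and Raynor proved that the two degrees add up to at least $2$, and Beck and Jerison determined the case of equality. We give a short proof of both statements. The inequality comes from the second derivative test at a maximum point of a function of two points, and the case of equality from cutting the cone with a hyperplane. The proof uses no symmetrization, isoperimetry, optimal transport, or one-dimensional eigenvalue estimates. The classical Friedland-Hayman inequality is obtained as a special case and is not assumed.

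\section{Introduction}

Two positive harmonic functions that live on disjoint cones and vanish on their boundaries cannot both grow slowly. The sharp form of this principle, due to Friedland and Hayman, is the main ingredient in the monotonicity formula of Alt, Caffarelli, and Friedman \cite{ACF}.

\begin{thm} \label{thm:FH} \emph{\cite{FH}} \
Let $u_1$, $u_2$ be non-negative, H\"older continuous functions on $\R^n$, not identically zero, and homogeneous of degrees $\alpha_1$, $\alpha_2$. If $u_1u_2\equiv 0$ and each $u_i$ is harmonic on $\{u_i>0\}$, then $\alpha_1+\alpha_2\ge 2$.
\end{thm}

Our subject is the extension of this theorem to convex cones. Let $\Ga\subset\R^n$ be an open, convex cone, and let $\Ga_+$ and $\Ga_-$ be disjoint, nonempty, open, connected cones contained in $\Ga$. Write
\[
\gamma_D^\pm = \Ga\cap\pa\Ga_\pm, \qquad \gamma_N^\pm = \pa\Ga\cap\pa\Ga_\pm,
\]
and let $f^\pm=\max(\pm f,0)$. The following is the main theorem of Beck and Jerison \cite{BJ}. The inequality in it was first proved by Beck, Jerison, and Raynor \cite{BJR}.

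\begin{thm} \label{thm:main} (Friedland-Hayman inequality for convex cones)
Let $u_\pm$ be positive and harmonic in $\Ga_\pm$ and homogeneous of degree $\alpha_\pm>0$. Assume that $u_\pm=0$ on $\gamma_D^\pm$, and that $\pa u_\pm/\pa\nu=0$ on $\gamma_N^\pm$ in the weak sense. Then
\[
\alpha_+ + \alpha_-\ge 2.
\]
If $\alpha_++\alpha_-=2$, then there are an open, convex cone $\Ga'\subset\R^{n-1}$ and constants $c_\pm>0$ such that, after a rotation,
\[
\Ga=\R\times\Ga', \qquad \Ga_\pm=\{\pm x_1>0\}\times\Ga', \qquad u_\pm=c_\pm x_1^\pm .
\]
\end{thm}

No smoothness of the cones is assumed. We extend $u_\pm$ by zero to $\Ga$. From the weak formulation we need only that $u_\pm\in H^1(\Ga\cap B_R)$ for all $R>0$, and that $u_\pm$ times a cut-off is an admissible test function:
\begin{equation}\label{eq:weak}
\int_\Ga \nabla u_\pm\cdot\nabla(\eta u_\pm)\,dx=0 \qquad \mbox{for all } \eta\in C_0^\infty(\R^n).
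\end{equation}

Like the authors of \cite{BKP} and \cite{BJ}, we work with the gaussian measure $d\mu=e^{-|x|^2/2}\,dx$. For an open set $K$, let $H^1(K,\mu)$ be the space of functions $f$ with $f,\nabla f\in L^2(K,\mu)$, and put
\[
Q_K(f)=\frac{\int_K|\nabla f|^2\,d\mu}{\int_K f^2\,d\mu}.
\]
We say that $f$ is \emph{balanced on $K$} if $\int_K f|f|\,d\mu=0$, that is, if $f^+$ and $f^-$ have the same norm in $L^2(K,\mu)$. One integration by parts shows that $Q_\Ga(u_\pm)=\alpha_\pm$, so the key statement is the following.

\begin{thm} \label{thm:gauss}
Let $K\subset\R^n$ be open and convex. If $f\in H^1(K,\mu)$ changes sign, then
\begin{equation}\label{eq:sum}
Q_K(f^+)+Q_K(f^-)\ge 2.
\end{equation}
Equivalently, every $f\in H^1(K,\mu)$ that is balanced on $K$ satisfies
\begin{equation}\label{eq:bal}
\int_K\left(|\nabla f|^2-f^2\right)d\mu\ge 0.
\end{equation}
\end{thm}

To see the equivalence, note that $f$ can be made balanced by multiplying $f^+$ by a positive constant. This does not change the left side of \eqref{eq:sum}, which then equals $2Q_K(f)$.

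Theorem \ref{thm:gauss} is implicit in \cite{BJ}; our contribution is a direct proof. We take a balanced minimizer $w$ of $Q_K$, and apply the first and second derivative tests at a maximum point of
\[
\frac{w^+(x)\,w^-(y)}{|x-y|^{q}}, \qquad 0<q<2.
\]
This gives \eqref{eq:sum} with $q$ in place of $2$. The case of equality in Theorem \ref{thm:main} is then deduced from the inequality \eqref{eq:bal} itself, applied on the two sides of a hyperplane. Apart from calculus and basic facts about Sobolev spaces and harmonic functions, the only tool is elliptic regularity in a smooth, bounded domain.

We now compare this with earlier work. The proofs of Theorem \ref{thm:FH} known to us all symmetrize, and then analyze a family of one-dimensional eigenvalue problems. Beckner, Kenig, and Pipher \cite{BKP} carry out the second step in Gauss space (see \cite{CaS}, Section 12.2), and the recent account of Salato \cite{Sa} does so by a convexity property of the eigenvalues of spherical caps. For convex cones, \cite{BJR} uses the L\'evy-Gromov isoperimetric inequality, and Lin \cite{Li} treats $RCD(0,N)$ cones by a P\'olya-Szeg\H{o} inequality. The proof of Theorem \ref{thm:main} in \cite{BJ} combines an extension of Caffarelli's contraction theorem \cite{Ca}, its rigidity \cite{DPF}, gaussian symmetrization and its case of equality \cite{Er}, \cite{CK}, and the inequality of \cite{BKP}. None of these results is used below.

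The devices we use have their own history. Doubling the variables and moving the two points as mirror images is the method of Ishii and Lions \cite{IL}, and the analytic counterpart of coupling by reflection \cite{LR}. Andrews and Clutterbuck \cite{AC}, Ni \cite{Ni}, and Andrews and Ni \cite{AN} used it to obtain sharp eigenvalue bounds on convex domains. There one estimates a difference such as $w(x)-w(y)$; we have not seen the method applied to the product $w^+(x)w^-(y)$. Conti, Terracini, and Verzini \cite{CTV} related optimal partitions and monotonicity formulas to equations of the form \eqref{eq:EL} below. Cutting by a hyperplane that bisects a constraint goes back to Payne and Weinberger \cite{PW}. Lopes \cite{Lo} and Mari\c{s} \cite{Ma} used such cuts to prove symmetry of minimizers, and Brandolini, Chiacchio, Krej\v{c}i\v{r}\'ik, and Trombetti (\cite{BCKT}, Lemma 3.1) used them to study equality in the gaussian Poincar\'e inequality in the plane.

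Section \ref{sec:gauss} contains the proof of Theorem \ref{thm:gauss}. In Section \ref{sec:consequences} we deduce Theorem \ref{thm:main}, first the inequality and then the case of equality. We close with some remarks on the method.

\section{Proof of the gaussian inequality} \label{sec:gauss}

We begin with the Euler-Lagrange equation, which will also be needed in Section \ref{sec:consequences}.

\begin{lem} \label{lem:EL}
Let $K$ be open, and suppose that $w$ minimizes $Q_K$ among the nonzero functions in $H^1(K,\mu)$ that are balanced on $K$. Set $\la_\pm=Q_K(w^\pm)$. Then
\begin{equation}\label{eq:EL}
\int_K\nabla w\cdot\nabla\phi\,d\mu=\int_K(\la_+w^+-\la_-w^-)\,\phi\,d\mu \qquad \mbox{for all } \phi\in H^1(K,\mu).
\end{equation}
\end{lem}

\begin{proof}{Lemma \ref{lem:EL}}
The constraint $f\mapsto\int_K f|f|\,d\mu$ is of class $C^1$, and its derivative at $w$ is the nonzero functional $\phi\mapsto 2\int_K|w|\phi\,d\mu$. By the Lagrange multiplier rule, there is a constant $\kappa$ such that
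\[
\int_K\nabla w\cdot\nabla\phi\,d\mu=\int_K\left(Q_K(w)\,w+\kappa|w|\right)\phi\,d\mu .
\]
The choices $\phi=w^\pm$ show that $Q_K(w)\pm\kappa=\la_\pm$.
\end{proof}

\begin{proof}{Theorem \ref{thm:gauss}}
By monotone convergence, \eqref{eq:sum} passes to increasing unions of domains. An open, convex set is an increasing union of bounded, open polytopes. Such a polytope $\{\ell_1<0,\dots,\ell_m<0\}$, with $\ell_i$ affine, is in turn the increasing union of the sets $\{\sum_i e^{t\ell_i}<1\}$ as $t\to\infty$. We may therefore assume that $K$ is bounded, smooth, and strictly convex. In particular, the outer unit normal $\nu$ satisfies
\begin{equation}\label{eq:convex}
\nu(x)\cdot(x-y)>0 \qquad \mbox{for } x\in\pa K,\ y\in\bar K,\ y\ne x.
\end{equation}

By Rellich's theorem, $Q_K$ has a minimizer $w$ among nonzero balanced functions. The minimum is $(\la_++\la_-)/2$, so we must show that $\la_++\la_-\ge2$. Equation \eqref{eq:EL} is the weak form of
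\begin{equation}\label{eq:PDE}
-\Delta w+x\cdot\nabla w=\la_+w^+-\la_-w^- \ \mbox{ in } K, \qquad \pa w/\pa\nu=0 \ \mbox{ on } \pa K.
\end{equation}
On a smooth, bounded domain, a weak solution of this Neumann problem with right side in $L^p$, $2\le p<\infty$, belongs to $W^{2,p}$ (see \cite{Gr}, Chapter 2). The right side of \eqref{eq:PDE} is bounded by $C|w|$, so iteration with the Sobolev embedding gives $w\in C^1(\bar K)$. Also, $w$ is smooth in $K\cap\{w\ne0\}$, where the equation is linear.

Fix $0<q<2$, and define
\[
\Psi(x,y)=\frac{w^+(x)\,w^-(y)}{|x-y|^q}, \qquad x,y\in\bar K,\ x\neq y.
\]
Since $w^+(x)w^-(y)\le (w(x)-w(y))^2\le C|x-y|^2$, the function $\Psi$ tends to zero on the diagonal. It therefore attains a positive maximum at a pair $(x,y)$ with $w(x)>0>w(y)$. Put
\[
d=|x-y|, \qquad e=(x-y)/d, \qquad g=\log|w|,
\]
so that $\log\Psi=g(x)+g(y)-q\log|x-y|$ near this pair.

If $x$ were on $\pa K$, then by the Neumann condition and \eqref{eq:convex}, the outer normal derivative of $\log \Psi$ in the variable $x$ would be $-q\,\nu(x)\cdot e/d<0$. This is impossible at a maximum. The same applies to $y$, so both points are interior, and the first derivative test gives
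\[
\nabla g(x)=\frac qd\,e=-\nabla g(y).
\]
By \eqref{eq:PDE}, we have $\Delta g(z)=z\cdot\nabla g(z)-|\nabla g(z)|^2-\la_\pm$ wherever $\pm w(z)>0$. Adding this identity at $z=x$ and $z=y$, we obtain
\begin{equation}\label{eq:first}
\Delta g(x)+\Delta g(y)=q-\frac{2q^2}{d^2}-(\la_++\la_-).
\end{equation}

Next we move $x$ and $y$ as mirror images. Let $S\xi=\xi-2(e\cdot\xi)e$ be the reflection in $e^\perp$. Then $(x+\xi)-(y+S\xi)=(d+2\,e\cdot\xi)\,e$, and so the function
\[
\xi\mapsto g(x+\xi)+g(y+S\xi)-q\log(d+2\,e\cdot\xi)
\]
has a local maximum at $\xi=0$. Its Laplacian there is non-positive. Since $S$ is orthogonal, this says that
\begin{equation}\label{eq:second}
\Delta g(x)+\Delta g(y)+\frac{4q}{d^2}\le 0.
\end{equation}
Together, \eqref{eq:first} and \eqref{eq:second} give
\[
\la_++\la_-\ \ge\ q+\frac{2q(2-q)}{d^2}\ >\ q.
\]
Letting $q\to2$ completes the proof.
\end{proof}

\section{Consequences of the gaussian inequality} \label{sec:consequences}

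In this section we prove Theorem \ref{thm:main}. If $n=1$, then $\Ga=\R$, the cones $\Ga_\pm$ are the two half-lines, and the theorem is obvious. We therefore take $n\ge2$.

\subsection{The Friedland-Hayman inequality}

By homogeneity, $u_\pm\in H^1(\Ga,\mu)$ and $x\cdot\nabla u_\pm=\alpha_\pm u_\pm$ almost everywhere in $\Ga$. In \eqref{eq:weak}, take $\eta=\chi(x/R)e^{-|x|^2/2}$, where $\chi\in C_0^\infty(\R^n)$ equals $1$ near the origin, and let $R\to\infty$. The result is
\[
\int_\Ga|\nabla u_\pm|^2\,d\mu=\int_\Ga u_\pm\,x\cdot\nabla u_\pm\,d\mu=\alpha_\pm\int_\Ga u_\pm^2\,d\mu .
\]
Thus $Q_\Ga(u_\pm)=\alpha_\pm$, and \eqref{eq:sum} with $K=\Ga$ and $f=u_+-u_-$ is the inequality $\alpha_++\alpha_-\ge2$.

\subsection{The case of equality}

Suppose that $\alpha_++\alpha_-=2$. Multiply $u_+$ by a positive constant so that $w=u_+-u_-$ is balanced on $\Ga$. Then $Q_\Ga(w)=1$, so $w$ is a minimizer by Theorem \ref{thm:gauss}. Hence \eqref{eq:EL} holds on $\Ga$ with $\la_\pm=\alpha_\pm$, and
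\[
\la_+w^+-\la_-w^-=\alpha_+u_+-\alpha_-u_-=x\cdot\nabla w.
\]
With $\phi=\psi\,e^{|x|^2/2}$, the terms containing $x\cdot\nabla w$ cancel, and \eqref{eq:EL} becomes
\begin{equation}\label{eq:harmonic}
\int_\Ga\nabla w\cdot\nabla\psi\,dx=0 \qquad\mbox{for all } \psi\in C_0^\infty(\R^n).
\end{equation}
In particular, $w$ is harmonic, hence real analytic, in all of $\Ga$. The identities $x\cdot\nabla w=\alpha_\pm w$ on $\Ga_\pm$ therefore both extend to $\Ga$. So $\alpha_+=\alpha_-=1$, and $w$ is homogeneous of degree $1$. To show that $w$ is linear, we cut the cone.

\begin{lem} \label{lem:cut}
Let $p\in\Ga$, and let $\nu$ be a unit vector. If $w$ is balanced on
\[
K_\nu=\{x\in\Ga:\nu\cdot(x-p)>0\},
\]
then $\nu\cdot\nabla w=0$ on the cut $\{x\in\Ga:\nu\cdot(x-p)=0\}$.
\end{lem}

\begin{proof}{Lemma \ref{lem:cut}}
The function $w$ is also balanced on $K_{-\nu}$, and both sets are convex. The integrals of $|\nabla w|^2-w^2$ over $K_\nu$ and $K_{-\nu}$ with respect to $\mu$ are non-negative by \eqref{eq:bal}, and their sum is zero, so both vanish. By analyticity, $w\not\equiv0$ on $K_\nu$. Thus $w$ is a minimizer on $K_\nu$, and \eqref{eq:EL} holds with $K=K_\nu$. Since $w$ is smooth across the cut, we can integrate by parts. Test functions in $C_0^\infty(K_\nu)$ give the differential equation in \eqref{eq:PDE}, and test functions in $C_0^\infty(\Ga)$ then give the Neumann condition on the cut.
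\end{proof}

Because $w$ changes sign on the connected set $\Ga\cap\mS^{n-1}$, its tangential gradient is nonzero at some point $p$ of this set. The vectors $p$ and $a=\nabla w(p)$ are then linearly independent. Let $\xi$ be any unit vector with
\begin{equation}\label{eq:xi}
\xi\cdot a=0, \qquad \xi\cdot p\ne0.
\end{equation}
On the unit circle of the plane spanned by $a$ and $\xi$, the function
\[
\nu\mapsto\int_{K_\nu}w|w|\,d\mu
\]
is continuous and odd, so it vanishes at some $\nu$. Lemma \ref{lem:cut}, evaluated at $p$, gives $\nu\cdot a=0$, which forces $\nu=\pm\xi$. Hence $\xi\cdot\nabla w=0$ on $\{x\in\Ga:\xi\cdot x=\xi\cdot p\}$. This hyperplane misses the origin, and $\xi\cdot\nabla w$ is homogeneous of degree $0$. Therefore $\xi\cdot\nabla w$ vanishes in a neighborhood of $p$, and by analyticity it vanishes throughout $\Ga$.

Since $p$ is not a multiple of $a$, the vectors $\xi$ satisfying \eqref{eq:xi} span $a^\perp$. Rotate so that $a=ce_1$ with $c>0$. Then $w$ depends only on $x_1$, and as it is harmonic and homogeneous of degree $1$, we have $w=cx_1$. Now \eqref{eq:harmonic} says that $\pa_1 1_\Ga=0$ in the sense of distributions on $\R^n$. Open, convex sets that agree almost everywhere are equal, so $\Ga$ is invariant under translations in $x_1$. That is, $\Ga=\R\times\Ga'$ for an open, convex cone $\Ga'$.

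Finally, $u_\pm=w^\pm=cx_1^\pm$, so $\Ga_\pm$ is contained in the connected set $\{\pm x_1>0\}\times\Ga'$. If the inclusion were strict, that set would contain a point of $\gamma_D^\pm$, and $u_\pm$ would have a positive limit there, contrary to the Dirichlet condition. Undoing the normalization of $u_+$ finishes the proof of Theorem \ref{thm:main}. \hfill$\Box$

\section{Remarks on the two-point argument}

\noindent
1) The choice of $\Psi$ is suggested by the extremal function $w=x_1$. For $x_1>0$, we have $x_1^+y_1^-\le|x-y|^2/4$, with equality exactly when $y$ is the mirror image of $x$ in $\{x_1=0\}$. Taking the logarithm of a product is what makes $\la_+$ and $\la_-$ appear with equal weights in \eqref{eq:first}. With the difference $w(x)-w(y)$, they would be weighted by the unknown values $w^+(x)$ and $w^-(y)$.

\medskip
\noindent
2) Theorem \ref{thm:gauss} holds, with the same proof, for $d\mu=e^{-V}dx$ whenever $V$ is smooth and $D^2V\ge I$. The only change is that the first term on the right side of \eqref{eq:first} becomes $q\,(\nabla V(x)-\nabla V(y))\cdot e/d$, which is at least $q$.

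\medskip
\noindent
3) The pointwise vanishing of $u_\pm$ on $\gamma_D^\pm$ was used only in the last paragraph of Section \ref{sec:consequences}. If the Dirichlet condition is also understood in the $H^1$ sense, that paragraph says instead that $cx_1^\pm$ vanishes quasi-everywhere on $\Ga\setminus\Ga_\pm$. Theorem \ref{thm:main} then holds with $\Ga_\pm$ identified up to sets of capacity zero. No more can be said under that reading, since removing a ray from a half-space in $\R^3$ does not change its exponent.

\end{document}
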